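\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Exact $p$-adic identities for Ap\'ery's series and related sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We construct a function $f$ on $\Z_p$, analytic on each residue class, such that
$$\sum_{k=1}^{N}\frac{(-1)^k}{k^3\binom{2k}k}-\frac1{p^3}\sum_{k=1}^{\lfloor N/p\rfloor}\frac{(-1)^k}{k^3\binom{2k}k}
=-\frac25\zeta_p(3)+\frac{(-1)^N}{\binom{2N}N}f(-N-1)$$
for all $N=0,1,2,\ldots$, where $\zeta_p(3)$ is the $p$-adic zeta value. We prove seven more identities of this kind. Congruences of Z.-W. Sun involving $B_{p-3}$ are their leading terms at $N=(p-1)/2$. We extend Sun's main theorem to all powers of $p$, and we also raise each of its moduli by the factor $p^2$. For $p>5$ we confirm his conjecture
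$$\sum_{k=0}^{(p-3)/2}\frac{(-16)^k}{(2k+1)^3\binom{2k}k}\equiv-\frac34\cdot\frac{H_{p-1}}{p^2}-\frac{47}{400}p^2B_{p-5}\pmod{p^3},$$
and for $p>7$ we determine this sum modulo $p^5$.
\end{abstract}
\subjclass[2020]{Primary 11B65; Secondary 05A19, 11A07, 11B68, 11S80}
\maketitle

\section{Introduction}

Let $p>5$ be a prime and put $n=(p-1)/2$. We write $B_k$ for the Bernoulli numbers, and we set $H_N^{(s)}=\sum_{0<k\le N}k^{-s}$ and $H_N=H_N^{(1)}$. Starting from Ap\'ery's formula \cite{Ap}
$$\sum_{k=1}^\infty\frac{(-1)^k}{k^3\binom{2k}k}=-\frac25\zeta(3),$$
Z.-W. Sun \cite[Theorem 1.1]{S14} obtained the congruences
\begin{gather*}
\sum_{k=1}^{n}\frac{(-1)^k}{k^3\binom{2k}k}\equiv-2B_{p-3}\pmod p,\qquad
\sum_{k=1}^{n}\frac{(-1)^k}{k^2}\binom{2k}k\equiv\frac{56}{15}pB_{p-3}\pmod{p^2},\\
\sum_{k=1}^{n}\frac{\binom{2k}k^2}{k16^k}\equiv-2H_n-\frac72p^2B_{p-3}\pmod{p^3},\\
-\frac4{p^2}\sum_{k=n+1}^{p-1}\frac{\binom{2k}k^2}{k16^k}\equiv\sum_{k=1}^{n}\frac{16^k}{k^3\binom{2k}k^2}\equiv-14B_{p-3}\pmod p,
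\end{gather*}
together with companions having $2k+1$ in the denominators. The first two sums over the full range $0<k<p$ had been treated by Tauraso \cite{T}.

Sun \cite[Conjecture 1.1(i)]{S14} proposed two refinements. Mao \cite{Ma} settled the first one by showing that
$$\sum_{k=n+1}^{p-1}\frac{\binom{2k}k^2}{k16^k}\equiv-\frac{21}2H_{p-1}\quad\text{and}\quad
\sum_{k=1}^{p-1}\frac{\binom{2k}k^2}{k16^k}\equiv-2H_n-p^3\sum_{k=1}^n\frac{H_k}{k^3}\pmod{p^4}.$$
The second one is the congruence in our abstract, and we know of no earlier proof. The related sum $\sum_{k<n}\binom{2k}k/((2k+1)^2(-16)^k)$ was found modulo $p^4$ in \cite{HPT}. Wang and Hu \cite{WH} found the leading term of one of Sun's companion sums when $p$ is replaced by $p^r$. For Ramanujan-like series, Guillera \cite{Gu} has conjectured $p$-adic expansions that involve $p$-adic $L$-values.

We show that Sun's congruences come from exact identities which hold at every point of truncation. Let $\N=\{0,1,2,\ldots\}$. For $k\in\N$ and $e\in\{1,2\}$ put
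$$b_1(k)=(-1)^k\binom{2k}k,\quad b_2(k)=\frac{\binom{2k}k^2}{16^k},\quad \lambda_1=-4,\quad\lambda_2=1,\quad c_e(k)=\frac{b_e(k)}{\lambda_e^{2k}}.$$
Thus $c_1(k)=\binom{2k}k/(-16)^k$ and $c_2=b_2$. For an odd prime $p$ and an integer $s\ge2$ let
$$\ell=\frac1p\log_p2^{p-1}\quad\text{and}\quad\zeta_s=\zeta_p(s)=L_p(s,\omega^{1-s}),$$
where $L_p$ is the Kubota--Leopoldt function and $\omega$ is the Teichm\"uller character. Our main result is the following.

\begin{theorem}
Let $p=2n+1$ be an odd prime and let $e\in\{1,2\}$. There is a function $f_e:\Z_p\to\Q_p$, given on each residue class modulo $p$ by a convergent power series, with the following properties.

{\rm(i)} For every $N\in\N$, with $N'=\lfloor N/p\rfloor$, we have
\begin{align}
\sum_{k=1}^N\frac1{k^3b_e(k)}-\frac1{p^3}\sum_{k=1}^{N'}\frac1{k^3b_e(k)}&=-f_e(-1)+\frac{f_e(-N-1)}{b_e(N)},\tag{1.1}\\
\sum_{k=1}^N\frac{b_e(k)}{k^{3-e}}-\frac1{p^{3-e}}\sum_{k=1}^{N'}\frac{b_e(k)}{k^{3-e}}&=4(e-1)\ell+\lambda_e\left(N+\tfrac12\right)^eb_e(N)f_e(N).\tag{1.2}
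\end{align}

{\rm(ii)} For every $N\in\N$, with $N^*=\lfloor(N+n)/p\rfloor$, we have
\begin{align}
\sum_{k=0}^{N-1}\frac1{(k+\frac12)^3c_e(k)}-\frac1{p^3}\sum_{k=0}^{N^*-1}\frac1{(k+\frac12)^3c_e(k)}&=-f_e(-\tfrac12)+\frac{f_e(N-\frac12)}{c_e(N)},\tag{1.3}\\
\sum_{k=0}^{N-1}\frac{c_e(k)}{(k+\frac12)^{3-e}}-\frac1{p^{3-e}}\sum_{k=0}^{N^*-1}\frac{c_e(k)}{(k+\frac12)^{3-e}}&=\lambda_eN^ec_e(N)f_e(-N-\tfrac12).\tag{1.4}
\end{align}

{\rm(iii)} We have
\begin{equation}
f_1(-1)=\frac25\zeta_3,\quad f_1(-\tfrac12)=-\frac{28}5\zeta_3,\quad f_2(-1)=14\zeta_3,\quad f_2(-\tfrac12)=-28\zeta_3.\tag{1.5}
\end{equation}
If $p>5$, then the $d$th Taylor coefficient of $f_e$ at any point has $p$-adic order at least $-(d+2)/(p-1)$, and in particular $f_e(\Z_p)\subseteq\Z_p$.
\end{theorem}

\begin{remark}
The functions $f_e$ are built from the explicit series (2.15), which gives each Taylor coefficient to any desired precision. We evaluate only the first few coefficients in simpler terms. We expect all of them to be $p$-adic alternating multiple zeta values, but we do not prove this.
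\end{remark}

\begin{corollary}
Let $p>5$ be a prime and let $r\ge1$. Put $N=(p^r-1)/2$ and $N'=(p^{r-1}-1)/2$. Then
\begin{align*}
\sum_{k=1}^N\frac1{k^3b_1(k)}-\frac1{p^3}\sum_{k=1}^{N'}\frac1{k^3b_1(k)}&\equiv-\frac25\Big(1+\frac{14}{b_1(N)}\Big)\zeta_3\pmod{p^r},\\
\sum_{k=1}^N\frac{b_1(k)}{k^2}-\frac1{p^2}\sum_{k=1}^{N'}\frac{b_1(k)}{k^2}&\equiv\frac{56}5p^rb_1(N)\zeta_3\pmod{p^{2r}},\\
\sum_{k=1}^N\frac{b_2(k)}{k}-\frac1{p}\sum_{k=1}^{N'}\frac{b_2(k)}{k}&\equiv4\ell-7p^{2r}b_2(N)\zeta_3\pmod{p^{3r}},\\
\sum_{k=1}^N\frac1{k^3b_2(k)}-\frac1{p^3}\sum_{k=1}^{N'}\frac1{k^3b_2(k)}&\equiv-14\Big(1+\frac{2}{b_2(N)}\Big)\zeta_3\pmod{p^r}.
\end{align*}
\end{corollary}

The case $r=1$ gives Sun's four congruences for the range $k\le n$, because $\zeta_3\equiv B_{p-3}/3$ and $b_e(n)\equiv1$ modulo $p$, while $4\ell\equiv-2H_n-\frac76p^2B_{p-3}\pmod{p^3}$. Taking more Taylor coefficients, we gain the factor $p^2$ in the modulus for every sum in Theorems 1.1 and 1.2 of \cite{S14}.

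\begin{theorem}
Let $p=2n+1>5$ be a prime, and put $W_j=\sum_{k=1}^n(H_k)^j/k^3$ for $j=1,2$. Then
\begin{align}
\sum_{k=1}^{n}\frac{(-1)^k}{k^3\binom{2k}k}&\equiv\frac{6H_{p-1}}{p^2}+\frac45pW_1+\frac25p^2W_2-\frac{149}{20}p^2B_{p-5}\pmod{p^3},\tag{1.6}\\
\sum_{k=1}^{n}\frac{(-1)^k}{k^2}\binom{2k}k&\equiv-\frac{56H_{p-1}}{5p}+\frac85p^2W_1-\frac45p^3W_2-\frac{239}{50}p^3B_{p-5}\pmod{p^4},\tag{1.7}\\
\sum_{k=1}^{n}\frac{\binom{2k}k^2}{k16^k}&\equiv-2H_n+\frac{21}2H_{p-1}-p^3W_1+\frac12p^4W_2+\frac{481}{80}p^4B_{p-5}\pmod{p^5},\tag{1.8}\\
\sum_{k=n+1}^{p-1}\frac{\binom{2k}k^2}{k16^k}&\equiv-\frac{21}2H_{p-1}-\frac32p^4W_2+\frac9{80}p^4B_{p-5}\pmod{p^5},\tag{1.9}\\
\sum_{k=1}^{n}\frac{16^k}{k^3\binom{2k}k^2}&\equiv\frac{42H_{p-1}}{p^2}+4pW_1+2p^2W_2-\frac{449}{20}p^2B_{p-5}\pmod{p^3}.\tag{1.10}
\end{align}
Also,
\begin{align}
\sum_{k=0}^{n}\frac{\binom{2k}k^2}{(2k+1)16^k}-\frac1p&\equiv-\frac74H_{p-1}+\frac14p^3W_1-\frac18p^4W_2-\frac{29}{16}p^4B_{p-5}\pmod{p^5},\tag{1.11}\\
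\sum_{k=n+1}^{p-1}\frac{\binom{2k}k^2}{(2k+1)16^k}&\equiv\frac{21}4H_{p-1}+\frac34p^3W_1+\frac98p^4W_2-\frac{537}{80}p^4B_{p-5}\pmod{p^5},\tag{1.12}\\
\sum_{k=0}^{n-1}\frac{16^k}{(2k+1)^3\binom{2k}k^2}&\equiv-\frac{21H_{p-1}}{4p^2}-\frac14pW_1-\frac18p^2W_2+\frac{47}{80}p^2B_{p-5}\pmod{p^3}.\tag{1.13}
\end{align}
\end{theorem}

\begin{remark}
Mao's two congruences are equivalent to (1.8) and (1.9) taken modulo $p^4$.
\end{remark}

Our last theorem completes the proof of \cite[Conjecture 1.1(i)]{S14} and goes two powers of $p$ further.

\begin{theorem}
Let $p=2n+1>5$ be a prime. Then
\begin{equation}
\sum_{k=0}^{n-1}\frac{(-16)^k}{(2k+1)^3\binom{2k}k}\equiv-\frac{3H_{p-1}}{4p^2}-\frac{47}{400}p^2B_{p-5}\pmod{p^3}.\tag{1.14}
\end{equation}
If $p>7$, then
\begin{align}
\sum_{k=0}^{n-1}\frac{(-16)^k}{(2k+1)^3\binom{2k}k}&\equiv-\frac{3H_{p-1}}{4p^2}+\frac{47}{480}H_{p-1}^{(3)}-\frac{(H_{p-1})^2}{160p}+\frac9{70}p^4B_{p-7}\pmod{p^5},\tag{1.15}\\
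\sum_{k=0}^{n-1}\frac{\binom{2k}k}{(2k+1)^2(-16)^k}&\equiv\frac{H_{p-1}}{5p}-\frac7{240}pH_{p-1}^{(3)}-\frac{(H_{p-1})^2}{40}-\frac9{320}p^5B_{p-7}\pmod{p^6}.\tag{1.16}
\end{align}
\end{theorem}

\begin{remark}
Modulo $p^4$ the right-hand side of (1.16) is $H_{p-1}/(5p)+\frac7{200}p^3B_{p-5}$. This is the congruence of \cite{HPT}, whose arXiv version has $7/20$ in place of $7/200$.
\end{remark}

Section 2 contains the proofs of Theorem 1.1 and Corollary 1.1. We use the Wilf--Zeilberger pair behind Ap\'ery's formula. Comparing the sum up to $N$ with the sum up to $N/p$ is an idea of Dwork \cite{Dw}; related expansions for multiple harmonic sums are due to Jarossay \cite{J} and Rosen \cite{Ro}. The comparison leads to two difference equations in variables $x$ and $y$. The key point is Lemma 2.4: one equation forbids negative powers of $x$ in their common solution, and the other forbids negative powers of $y$. Theorems 1.2 and 1.3 are deduced in Sections 3 and 4.

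\section{Proof of Theorem 1.1}

From now on $p=2n+1$ is an odd prime, $v$ is the $p$-adic order, and
$$h=\frac p2,\qquad\theta=\frac1{p-1}.$$
For $a\in\Z_p$ let $\langle a\rangle\in\{0,\ldots,p-1\}$ be its residue, and put $a'=(a-\langle a\rangle)/p$. Then $(-1-a)'=-1-a'$ and $(-\frac12)'=-\frac12$. We use the following standard facts (see \cite[Chapter 5]{W1}). We have $\zeta_s=0$ for even $s$. We have $\zeta_s\in\Z_p$ if $p-1\nmid s-1$, and $v(\zeta_s)\ge-1-v(s-1)$ always. Finally, $\zeta_s\equiv B_{p-s}/s\pmod p$ for odd $s$ with $3\le s\le p-2$.

For a formal series $F=\sum_{i,j\in\Z}F_{ij}x^iy^j$ over $\Q_p$ define
$$\nu(F)=\inf_{i,j}\big(v(F_{ij})+(i+j)\theta\big).$$
The series with $\nu(F)>-\infty$ form a complete space $\mathcal L$. Those without negative exponents form a ring $\mathcal A$, whose members converge on $(p\Z_p)^2$. For $F\in\mathcal L$ and $c\in p\Z_p$, the shift $F(x+c,y)$ has coefficients $\sum_{r\ge0}\binom{i+r}rc^rF_{i+r,j}$. Hence
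\begin{equation}
\nu\big(F(x+c,y)-F(x,y)\big)\ge\nu(F)+1-\theta,\tag{2.1}
\end{equation}
and similarly for $y$. In $\mathcal A$ we have $\nu(F_1F_2)\ge\nu(F_1)+\nu(F_2)$, and exact division by $x$, $y$ or $x+y$ lowers $\nu$ by $\theta$. For a function $F$ on a union of residue classes, $\nu(F)\ge c$ means that on each class $F$ is given by a member of $\mathcal A$ with this property. By (2.1) the choice of centre is irrelevant.

We shall often truncate series as follows. If $F\in\mathcal A$, $\nu(F)\ge-2\theta$, $0\le d\le p-4$ and $r\ge1$, then
\begin{equation}
F(x,y)\equiv\sum_{i+j<d}F_{ij}x^iy^j\pmod{p^{rd}}\quad\text{for }x,y\in p^r\Z_p.\tag{2.2}
\end{equation}
Indeed, a term of degree $m\ge d$ has order at least $rm-(m+2)\theta>rd-1$.

\begin{lemma}
For $s\ge1$ the function $\eta_s(N)=H_N^{(s)}-p^{-s}H_{N'}^{(s)}$ extends to a locally analytic function on $\Z_p$. It satisfies $\eta_s(-1-a)=(-1)^{s-1}\eta_s(a)$, and $d\eta_1/da=-\eta_2$. For $x\in p\Z_p$ we have
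\begin{align}
\eta_s(x)&=-\sum_{i\ge1}\binom{-s}i\zeta_{s+i}x^i,\tag{2.3}\\
\eta_s(x-\tfrac12)&=\eta_s(-\tfrac12)-\sum_{i\ge1}\binom{-s}i(2^{s+i}-1)\zeta_{s+i}x^i.\tag{2.4}
\end{align}
Moreover $\eta_s(-\frac12)=(2-2^s)\zeta_s$ for $s\ge2$.
\end{lemma}

\begin{proof}
For $x\in p\N$, (2.3) is a theorem of Washington \cite{W2}. This gives the extension, and $\eta_s(a)-\eta_s(a-1)$ equals $a^{-s}$ or $0$ according as $a$ is a unit or not. Consider the identities
\begin{gather*}
\eta_s(-1-a)=(-1)^{s-1}\eta_s(a),\qquad\frac{d\eta_s}{da}=s(\zeta_{s+1}-\eta_{s+1}(a)),\\
\eta_s(a)+\eta_s(a-\tfrac12)=2^s\eta_s(2a)+\eta_s(-\tfrac12).
\end{gather*}
Each holds at $a=0$, and the difference of its two sides is continuous with period $1$. So all three hold on $\Z_p$. The third gives (2.4). The second, at $a=-\frac12$, then gives $\eta_{s+1}(-\frac12)$.
\end{proof}

For $a\in\Z_p$ and $k\in\N$ put
$$T(a,k)=\binom ak\binom{-1-a}k,\qquad S(a,k)=\sum_{j=1}^k\frac{T(a,j)}j,\qquad\Phi(a,k)=\prod_{j=1}^k\Big(1-\frac{a^2}{j^2}\Big),$$
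and let $G(a,k)=(a-k)T(a,k)=a\Phi(a,k)$. Then $T(k,k)=b_1(k)$, $T(-\frac12,k)=b_2(k)$, and
\begin{equation}
G(a,k)=\Big(1-\frac{a^2}{k^2}\Big)G(a,k-1),\qquad(a+k)G(a-1,k)=(a-k-1)G(a,k).\tag{2.5}
\end{equation}
We need the known identity (cf.\ \cite[Section 2]{Ma}, where it is credited to Z.-H. Sun)
\begin{equation}
S(a,k)-S(a-1,k)=\frac{2G(a,k)}{a^2}-\frac2a.\tag{2.6}
\end{equation}
Both sides vanish at $k=0$ and increase by $2T(a,k)/(a+k)$ from $k-1$ to $k$.

\begin{lemma}
The power series
\begin{equation}
\gamma(x,y)=\exp\Big(-\sum_{s\ge3}\frac{\zeta_s}s\big((y+x)^s+(y-x)^s-2y^s\big)\Big)\tag{2.7}
\end{equation}
satisfies $x^2y\mid\gamma-1$ and $\nu(\gamma-1)\ge\theta$. Also,
\begin{equation}
\log\gamma(x,y)=-\sum_{s\ge1}\frac{\eta_{2s}(y)}sx^{2s}=2\sum_{s\ \mathrm{odd}}\frac{\eta_s(x)}sy^s.\tag{2.8}
\end{equation}
\end{lemma}

\begin{proof}
Only monomials $x^iy^{s-i}$ with $s$ odd, $i$ even and $0<i<s$ occur in $\log\gamma$. The coefficient is $-\frac2s\binom si\zeta_s=-\frac2i\binom{s-1}{i-1}\zeta_s$, so (2.8) follows from (2.3).

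We claim that this coefficient has order at least $-(s-1)\theta$. Its order is at least $v(\zeta_s)-t$, where $t=\min(v(s),v(i))$. As $p^t<s$, we have $t\le(p^t-1)\theta<(s-1)\theta$. This proves the claim unless $m=(s-1)\theta$ is an integer. In that case both $t$ and $v(s-1)=v(m)$ are at most $m-1$, and one of them is $0$. So $v(\zeta_s)-t\ge-m$.

Thus $\nu(\log\gamma)\ge\theta$. Since $v(r!)\le(r-1)\theta$ for $r\ge1$, we get $\nu(\gamma-1)\ge\theta$.
\end{proof}

For $x,y\in p\Z_p$ and arbitrary $a,k\in\Z_p$, we define $\gamma(x,k)$ by the first sum in (2.8) and $\gamma(a,y)$ by the second. For $a,k\in\N$ this means that
$$\gamma(x,k)=\prod_{j\le k,\ p\nmid j}\Big(1-\frac{x^2}{j^2}\Big)=\frac{\Phi(x,k)}{\Phi(x/p,k')},\qquad
\gamma(a,y)=\prod_{i\le a,\ p\nmid i}\frac{i+y}{i-y}.$$
Passing from one residue class to the next multiplies $\gamma$ by one such factor. So $\nu(\gamma^{\pm1}-1)\ge\theta$ on all these classes. Moreover
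\begin{equation}
T(a,pk)=\gamma(a,pk)\,T(a',k)\qquad(a\in\Z_p,\ k\in\N).\tag{2.9}
\end{equation}
For $a\in p\Z_p$ this follows from the first product. On passing from $a-1$ to a unit $a$, both sides are multiplied by $(a+pk)/(a-pk)$.

\begin{lemma}
For $x\in p\Z_p$ put $g_1(x)=\gamma(x,x)$ and $g_2(x)=\gamma(-\frac12,x)$. Then $g_e(-x)=1/g_e(x)$, and for $k\in\N$ we have
\begin{equation}
g_e(pk)=\frac{b_e(pk)}{b_e(k)},\qquad g_e(pk+h)=\frac{c_e(k)}{c_e(pk+n)}.\tag{2.10}
\end{equation}
Also, $g_2(x)=\exp(-4\ell x)g_1(x)^2$ and $\eta_1(-\frac12)=-2\ell$.
\end{lemma}

\begin{proof}
The function $\log g_e$ is odd, and (2.9) gives the first formula in (2.10). Since $b_2(k)=b_1(k)^2/16^k$, the formula for $g_2$ holds on $p\N$, hence on $p\Z_p$. Its linear term gives $\eta_1(-\frac12)$.

Let $\rho(k)=\lambda_e(1-\frac1{2k})^e$, so that $\rho(k)=b_e(k)/b_e(k-1)$. By continuity from $p\N$,
$$\frac{g_e(x+p)}{g_e(x)}=\frac{\rho(x+1)\cdots\rho(x+p)}{\rho(x/p+1)}\qquad(x\in p\Z_p),$$
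where the non-unit factors on the right are cancelled. For $e=1$ the right-hand side is $\prod_{j=1}^{p-1}(2x+j)(2x+p+j)/(x+j)^2$. Taking $x=-h$ we get $g_1(h)^2=c_1(n)^{-2}$. As $g_1(h)\equiv c_1(n)\equiv1\pmod p$, we have $g_1(h)=1/c_1(n)$, and so $g_2(h)=16^{-n}g_1(h)^2=1/c_2(n)$. This is the second formula in (2.10) for $k=0$. The general case follows by induction from the last display, because
\[\rho(j+\tfrac12)=\frac{(j-\frac12)^ec_e(j-1)}{(j+\frac12)^ec_e(j)}.\qedhere\]
\end{proof}

For $a\in\Z_p$ and $k\in\N$ we now define
$$D(a,k)=S(a,k)-\frac1pS(a',k')+2\eta_1(a).$$
By (2.6) and the definition of $S$,
\begin{align}
D(a,k)-D(a-1,k)&=\frac2{a^2}\begin{cases}G(a,k)&\text{if }p\nmid a,\\G(a,k)-pG(a',k')&\text{if }p\mid a\ne0,\end{cases}\tag{2.11}\\
D(a,k)-D(a,k-1)&=\frac1k\begin{cases}T(a,k)&\text{if }p\nmid k,\\T(a,k)-T(a',k')&\text{if }p\mid k\ne0.\end{cases}\tag{2.12}
\end{align}

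\begin{lemma}
Let $\Omega=\{(a,k)\in\Z_p^2:\langle a\rangle+\langle k\rangle<p\}$. There is a function $V$ on $\Omega$ with $\nu(V)\ge-\theta$ such that
\begin{equation}
D(a,k)=G(a,k)V(a,k)\qquad\text{whenever }(a,k)\in\Omega\text{ and }k\in\N.\tag{2.13}
\end{equation}
For $(a,k)\in\Omega$ with $a\ne0$ it satisfies
\begin{equation}
(a+k)V(a,k)-(a-k-1)V(a-1,k)=\frac{2(a+k)}{a^2}\begin{cases}1&\text{if }p\nmid a,\\1-1/\gamma(a,k)&\text{if }p\mid a\text{ and }p\mid k.\end{cases}\tag{2.14}
\end{equation}
\end{lemma}

\begin{proof}
Let $a>k\ge0$ be integers, and put $x=pa$ and $y=pk$. Then $G(x,y)=p\gamma(x,y)G(a,k)$. Adding $p$ consecutive instances of (2.11), or of (2.12) when $k\ge1$, and using (2.5), we get
$$D(x,y)-D(x-p,y)=\frac{pG(a,k)}{x+y}E_1,\qquad D(x,y)-D(x,y-p)=\frac{pG(a,k)}{y^2-x^2}E_2,$$
where, with $\gamma=\gamma(x,y)$,
\begin{align*}
E_1&=2\gamma\sum_{i=1}^{p-1}\frac{x+y-i}{(x-i)^2}\prod_{m=1}^i\frac{x-y-m}{x+y-m}+2(x+y)\frac{\gamma-1}{x^2},\\
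E_2&=y^2\gamma\sum_{j=1}^{p-1}\frac1{(y-j)(x-y+j)}\prod_{m=1}^{j-1}\Big(1-\frac{x^2}{(y-m)^2}\Big)^{-1}-(x+y)\frac{\gamma-1}y.
\end{align*}
The two sums lie in $\Z_p[[x,y]]$. So Lemma 2.2 gives $E_1,E_2\in\mathcal A$ and $\nu(E_1)\ge0$.

Define operators on $\mathcal L$ by
\begin{align*}
L_1F&=(x+y)F-(x-y-p)F(x-p,y),\\
L_2F&=(y^2-x^2)F-y^2F(x,y-p),\\
L_3F&=(y-x)(x+y-p)F-y^2F(x,y-p),\\
L_4F&=(x+y-p)F-(x-y)F(x-p,y).
\end{align*}
Direct multiplication gives $L_3L_1=L_4L_2$. For $F\in\mathcal A$, (2.5) shows that the backward differences of $G(a,k)F(pa,pk)$ in $a$ and in $k$ are
$$\frac{G(a,k)}{x+y}L_1F\quad\text{and}\quad\frac{G(a,k)}{y^2-x^2}L_2F.$$
Computing the mixed second difference of $D(pa,pk)$ in both orders, we find that
$$\frac{pG(a,k)}{(y^2-x^2)(x+y-p)}\,(L_3E_1-L_4E_2)=0\qquad(a\ge k+2,\ k\ge1).$$
Here $G(a,k)\ne0$, and these points $(x,y)$ are dense in $(p\Z_p)^2$. Hence $L_3E_1=L_4E_2$ in $\mathcal A$.

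Next observe that
\begin{align*}
L_1F-2yF&=pF+(x-y-p)(F-F(x-p,y)),\\
L_4F-2yF&=-pF+(x-y)(F-F(x-p,y)),\\
L_2F+x^2F&=y^2(F-F(x,y-p)).
\end{align*}
By (2.1), each of $1-(2y)^{-1}L_1$, $1-(2y)^{-1}L_4$ and $1+x^{-2}L_2$ raises $\nu$ by at least $1-\theta>0$. So $L_1$, $L_2$ and $L_4$ are bijections of $\mathcal L$, with inverses given by geometric series. Put $R=L_1^{-1}E_1$. Then $L_4L_2R=L_3E_1=L_4E_2$, and hence $L_2R=E_2$. Therefore
\begin{equation}
R=\sum_{i\ge0}\Big(1-\frac1{2y}L_1\Big)^i\frac{E_1}{2y}=-\sum_{i\ge0}\Big(1+\frac1{x^2}L_2\Big)^i\frac{E_2}{x^2}.\tag{2.15}
\end{equation}
The first series contains no negative power of $x$, and the second contains no negative power of $y$. Thus $R\in\mathcal A$, and the first series shows that $\nu(R)\ge-\theta$.

The function $D(pa,pk)-pG(a,k)R(pa,pk)$ vanishes at $(0,0)$, and its backward differences vanish for $a>k$. So it vanishes for all integers $a\ge k\ge0$, and by continuity for all $a\in\Z_p$ and $k\in\N$. Hence $V=R/\gamma$ satisfies (2.13) on $(p\Z_p)^2$.

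We extend $V$ first to $a\in p\Z_p$ and $\langle k\rangle=1,\ldots,p-1$ by
$$V(a,k)=\frac{k^2}{k^2-a^2}V(a,k-1)+\frac1{k(a-k)},$$
and then to $\langle a\rangle=1,\ldots,p-1-\langle k\rangle$ by the first case of (2.14). Only units are inverted, so $\nu(V)\ge-\theta$. By (2.5), (2.11) and (2.12), each step preserves (2.13). The second case of (2.14) follows from (2.11) and (2.13) by continuity.
\end{proof}

For $a\in\N$ put
$$\tau_a(y)=\prod_{i=1}^a\frac{i+y}{i-y},\qquad M_a(y)=\sum_{i=1}^a\frac{\tau_i(y)-\tau_{i-1}(y)}{y\,i^2}.$$

\begin{lemma}
Let $x,y\in p\Z_p$ and $a,k\in\Z_p$. There are functions $X,Y,Z$, analytic on residue classes, with the following properties.

{\rm(i)} $V(x,k)=(1-1/\gamma(x,k))/x^2+xX(x,k)$, where $X$ is even in $x$ and $X(0,k)=-2\zeta_3-\eta_3(k)$.

{\rm(ii)} $(a-y)V(a,y)=(1-1/\gamma(a,y))/y+y^2Y(a,y)$, where $\nu(Y)\ge-2\theta$, $Y(-1-a,y)=Y(a,y)$, $Y(a,0)=2\zeta_3-2\eta_3(a)$, and
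\begin{equation}
\tau_n(y)Y(n,y)=\frac{\eta_2(y)}y-M_n(y).\tag{2.16}
\end{equation}

{\rm(iii)} $V(x-\frac12,y-\frac12)=(x+y)Z(x,y)$, where $\nu(Z)\ge-2\theta$, $Z$ is even in $x$, and $xZ(x,0)=2\eta_2(x-\frac12)$.
\end{lemma}

\begin{proof}
Both $D$ and $T$ are invariant under $a\mapsto-1-a$. By (2.13) and continuity, so is $(a-k)V(a,k)$ whenever both points lie in $\Omega$.

(i) Let $k\in\N$. Since $T(x,j)=-x(x+j)\Phi(x,j-1)/j^2$, we have
$$S(x,k)=\frac{\Phi(x,k)-1}x-x^2\sum_{j=1}^k\frac{\Phi(x,j-1)}{j^3}.$$
So $D(x,k)-(\Phi(x,k)-\Phi(x/p,k'))/x$ is an even power series in $x$, beginning with $-(2\zeta_3+\eta_3(k))x^2$. Divide by $G(x,k)=x\Phi(x,k)$ and use the density of $\N$ in $\Z_p$.

(ii) By (i), $V(0,y)=-\eta_2(y)$. For $a\in\N$ we have $\gamma(a,y)=\tau_a(y)/\tau_{a'}(y/p)$ and
$$F_a(y):=\sum_{i=1}^a\frac{2(i-y)}{i^2}\tau_i(y)=\sum_{i=1}^a\Big(\frac1y-\frac y{i^2}\Big)(\tau_i(y)-\tau_{i-1}(y))=\frac{\tau_a(y)-1}y-y^2M_a(y).$$
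Multiply (2.14) at the point $(i,y)$ by $\tau_{i-1}(y)$ and sum over $i=1,\ldots,a$. As power series in $y$, this gives
$$\tau_a(y)(a-y)V(a,y)=y\eta_2(y)+F_a(y)-\frac1pF_{a'}(y/p).$$
If $Y$ is defined by the formula in the statement, this reads
$$\tau_a(y)Y(a,y)=\frac{\eta_2(y)}y-M_a(y)+\frac1{p^3}M_{a'}(y/p).$$
So $Y$ has no pole at $y=0$, and $Y(a,0)=2\zeta_3-2\eta_3(a)$. Both facts extend to $a\in\Z_p$ by density. The case $a=n$ is (2.16), and the symmetry of $Y$ follows from that of $(a-y)V$ and $\gamma$. The bound $\nu((a-y)V(a,y))\ge0$ holds for $a\in p\Z_p$, and (2.14) carries it to the other classes. Hence $\nu(Y)\ge-2\theta$.

(iii) The function $(x-y)V(x-\frac12,y-\frac12)$ is even in $x$, so it also vanishes for $x=-y$. This gives $Z$, its evenness and the bound. For $\langle a\rangle\le n$ put $w(a)=V(a,-\frac12)-2\eta_2(a)$. By (2.14), $w(x+n)=w(x)$. The function $w(x)$ is odd by (i), since $\gamma(x,-\frac12)=1$. The function $w(x-\frac12)$ is odd since $Z$ is even in $x$. Hence
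$$w(x)=w(x+h-\tfrac12)=-w(-x-h-\tfrac12)=-w(-x-p)=w(x+p).$$
So $w$ is constant on $p\Z_p$, and it is zero because it is odd. Thus $w(x-\frac12)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
For $\langle k\rangle\le n$ define
\begin{equation}
f_1(k)=-\frac{V(k,k)}{10(k+\frac12)},\qquad f_2(k)=-\frac{V(-\frac12,k)}{k+\frac12}.\tag{2.17}
\end{equation}
There is no pole at $-\frac12$, because Lemma 2.5(iii) gives
\begin{equation}
f_1(y-\tfrac12)=-\tfrac15Z(y,y),\qquad f_2(y-\tfrac12)=-Z(0,y).\tag{2.18}
\end{equation}

Let $N\in\N$ with $\langle N\rangle\le n$. For $e=2$, (1.2) is (2.13) at the point $(-\frac12,N)$. For $e=1$, (2.6) gives
$$S(a,k)-S(a-1,k-1)=G(a,k)\Big(\frac2{a^2}+\frac1{k(a+k)}\Big)-\frac2a.$$
The derivative of the right-hand side in $a$, at $a=k$, is $\frac52b_1(k)/k^2+2/k^2$. Thus
$$\frac{\partial S}{\partial a}(N,N)=\frac52\sum_{k=1}^N\frac{b_1(k)}{k^2}+2H_N^{(2)}.$$
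Since $d\eta_1/da=-\eta_2$, the derivative $\partial D/\partial a$ at $(N,N)$ is $\frac52$ times the left-hand side of (1.2). By (2.13) it also equals $b_1(N)V(N,N)$. So (1.2) holds in this case too.

Put $\chi_e(k)=1$ for units $k$, and $\chi_e(k)=1-1/g_e(k)$ for $k\in p\Z_p$. Consider the recurrence
\begin{equation}
\lambda_e(k+\tfrac12)^ef_e(k)-k^ef_e(k-1)=k^{e-3}\chi_e(k).\tag{2.19}
\end{equation}
By (2.10), for a positive integer $k$ it says that the two sides of (1.2) have the same increment from $k-1$ to $k$. We use (2.19) to define $f_e$ on the classes $\langle k\rangle=n+1,\ldots,p-1$, where $k$ and $k+\frac12$ are units. Then (1.2) holds for all $N$. Consequently (2.19) holds for all positive integers, and so for all nonzero $k\in\Z_p$. If $p>5$, the construction gives $\nu(f_e)\ge-2\theta$, which is the bound in (iii).

Now take $k=-j$, $k=j+\frac12$ and $k=-j-\frac12$ in (2.19). We obtain
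\begin{gather*}
\frac{f_e(-j-1)}{b_e(j)}-\frac{f_e(-j)}{b_e(j-1)}=\frac{\chi_e(-j)}{j^3b_e(j)},\qquad
\frac{f_e(j+\frac12)}{c_e(j+1)}-\frac{f_e(j-\frac12)}{c_e(j)}=\frac{\chi_e(j+\frac12)}{(j+\frac12)^3c_e(j)},\\
\lambda_e(j+1)^ec_e(j+1)f_e(-j-\tfrac32)-\lambda_ej^ec_e(j)f_e(-j-\tfrac12)=\frac{c_e(j)\chi_e(-j-\frac12)}{(j+\frac12)^{3-e}}.
\end{gather*}
Summing over $j$ and using Lemma 2.3, we get (1.1), (1.3) and (1.4).

Finally, for $x\in p\Z_p$, (2.17), (2.19) and Lemma 2.5 give
\begin{equation}
f_1(x-1)=\frac25X(x,x)-\frac35\cdot\frac{1-1/g_1(x)}{x^3},\qquad f_2(x-1)=Y(-\tfrac12,x).\tag{2.20}
\end{equation}
We have $g_1(x)=1-2\zeta_3x^3+\cdots$, $X(0,0)=-2\zeta_3$, $Y(-\frac12,0)=14\zeta_3$ and $Z(0,0)=28\zeta_3$. So (1.5) follows from (2.18) and (2.20).
\end{proof}

\begin{proof}[Proof of Corollary 1.1]
By Kummer's theorem $b_e(N)$ is a unit. Also $N\equiv-N-1\equiv-\frac12\pmod{p^r}$, so (2.2) with $d=1$ gives $f_e(N)\equiv f_e(-N-1)\equiv f_e(-\frac12)\pmod{p^r}$. Now apply (1.1), (1.2) and (1.5).
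\end{proof}

\section{Proof of Theorem 1.2}

Let $p>5$. Lemmas 2.1 and 2.3 give
\begin{gather}
H_{p-1}\equiv-\zeta_3p^2-\zeta_5p^4,\quad H_n\equiv-2\ell-7\zeta_3h^2-31\zeta_5h^4\pmod{p^5},\tag{3.1}\\
H_n^{(3)}\equiv-6\zeta_3-186\zeta_5h^2,\quad hH_n^{(4)}\equiv124\zeta_5h^2,\quad h^2H_n^{(5)}\equiv-30\zeta_5h^2\pmod{p^3}.\tag{3.2}
\end{gather}
Put $H_n(r,s)=\sum_{0<i<j\le n}i^{-r}j^{-s}$. By \cite[Lemma 1]{HPT}, if $r+s<p$ is odd then
$$H_n(r,s)\equiv\frac{B_{p-r-s}}{2(r+s)}\Big((-1)^s\binom{r+s}s+2^{r+s}-2\Big)\pmod p.$$
In particular,
\begin{equation}
H_n(1,4)\equiv\frac{35}2\zeta_5,\qquad H_n(2,3)\equiv10\zeta_5\pmod p.\tag{3.3}
\end{equation}

For $y\in p\Z_p$ define
$$P(y)=g_2(y)f_2(y-1),\qquad Q(y)=-g_2(y)f_2(-y-\tfrac12).$$
By Lemma 2.3, $b_2(n)=g_2(-h)$ and $b_2(p)=g_2(p)/4$. So Theorem 1.1 gives the exact formulae
\begin{alignat}{2}
\sum_{k=1}^n\frac{b_2(k)}k&=4\ell-h^2Q(-h),&\qquad\sum_{k=0}^n\frac{b_2(k)}{k+\frac12}&=\frac1h+h^2P(-h),\tag{3.4}\\
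\sum_{k=1}^n\frac1{k^3b_2(k)}&=-14\zeta_3-Q(h),&\sum_{k=0}^{n-1}\frac1{(k+\frac12)^3b_2(k)}&=28\zeta_3+P(h),\tag{3.5}\\
\sum_{k=1}^{p-1}\frac{b_2(k)}k&=4\ell+h^2P(p),&\sum_{k=0}^{p-1}\frac{b_2(k)}{k+\frac12}&=\frac1h-h^2Q(p).\tag{3.6}
\end{alignat}
We now determine $P$ and $Q$ modulo $p^3$.

\begin{lemma}
For $y\in p\Z_p$ we have
\begin{align}
P(y)&\equiv2\zeta_3+4\zeta_5y^2-372\zeta_5h^2-M_n(y)\tag{3.7}\\
&\equiv14\zeta_3+(124p\zeta_5-4W_1)y+(14\zeta_5-4W_2)y^2\pmod{p^3}.\tag{3.8}
\end{align}
\end{lemma}

\begin{proof}
By Lemma 2.5(ii) and (2.4), $Y(x-\frac12,y)$ is even in $x$ and $Y(x-\frac12,0)=14\zeta_3+372\zeta_5x^2+\cdots$. So (2.2) gives $Y(n,y)\equiv Y(-\frac12,y)+372\zeta_5h^2\pmod{p^3}$. By Lemma 2.3 and (3.1), $g_2(y)\equiv\exp(-4\ell y)\equiv\tau_n(y)\pmod{p^3}$. Hence (3.7) follows from (2.16) and (2.20).

Since $\tau_j(y)=\exp(2yH_j+\frac23y^3H_j^{(3)}+\cdots)$, we have
\begin{equation}
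\frac{\tau_j(y)-\tau_{j-1}(y)}y\equiv\frac2j+2y\,\frac{H_j+H_{j-1}}j+y^2\Big(\frac{4H_jH_{j-1}}j+\frac2{j^3}\Big)\pmod{p^3}.\tag{3.9}
\end{equation}
Therefore
$$M_n(y)\equiv2H_n^{(3)}+y\big(4W_1-2H_n^{(4)}\big)+y^2\big(4W_2-4H_n(1,4)-2H_n^{(5)}\big)\pmod{p^3}.$$
Now (3.2) and (3.3) give (3.8).
\end{proof}

\begin{lemma}
Put $\Pi_j=\prod_{i=1}^j(1-h/i)^2$. Then
\begin{align}
\sum_{k=1}^n\frac{b_2(k)}k+\sum_{k=0}^n\frac{b_2(k)}{k+\frac12}&=\frac1h+\sum_{j=1}^n\frac2{j-\frac12}-h\sum_{j=1}^n\frac{\Pi_j-\Pi_{j-1}}{j(j-h)},\tag{3.10}\\
\sum_{k=1}^n\frac1{k^3b_2(k)}+\sum_{k=0}^{n-1}\frac1{(k+\frac12)^3b_2(k)}&=\sum_{j=1}^n\frac2{(j-\frac12)^3}+\frac1h\sum_{j=1}^n\frac{\Pi_j^{-1}-\Pi_{j-1}^{-1}}{j(j-h)}.\tag{3.11}
\end{align}
\end{lemma}

\begin{proof}
Let $i$ run over half-integers and $j$ over integers. Given a function $\beta(i,j)$, put
$$u(i,j)=\beta(i,j)\Big(\frac1j+\frac{j^2}{(i+j)^3}\Big),\qquad w(i,j)=\beta(i,j)\Big(\frac1i+\frac{i^2}{(i+j)^3}\Big).$$
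Then
$$(u-w)(h-j,j)=\beta(h-j,j)(2j-h)\Big(\frac1{j(j-h)}+\frac1{h^2}\Big).$$

First take $\beta(i,j)=\binom{i+j}j^2$. For $j\ge1$,
$$u(i,j)-u(i-1,j)=\beta(i,j)\frac{2i^2+3ij+2j^2}{(i+j)^3}-\frac{\beta(i-1,j-1)}{i+j-1}=w(i,j)-w(i,j-1).$$
Summing over $i\ge\frac12$, $j\ge1$ with $i+j\le h$, we get
$$\sum_{j=1}^nu(-\tfrac12,j)=\sum_{j=1}^nw(j-\tfrac12,0)+\sum_{j=1}^n(u-w)(h-j,j).$$
Here $u(-\frac12,j)=b_2(j)/j+b_2(j-1)/(j-\frac12)$, $w(i,0)=2/i$ and $\beta(h-j,j)(2j-h)=-h(\Pi_j-\Pi_{j-1})$. As $\Pi_n=b_2(n)$, this is (3.10).

Next take $\beta(i,j)=(j-1)!^2/(i(i+1)\cdots(i+j-1))^2$. For $j\ge1$,
$$u(i,j)-u(i+1,j)=\beta(i,j)\frac{2i^2+3ij+2j^2}{(i+j)^3}-\frac{\beta(i+1,j+1)}{i+j+1}=w(i,j)-w(i,j+1).$$
Summing over $i\ge\frac12$, $j\ge1$ with $i+j\le h-1$, we get
$$\sum_{j=1}^nu(\tfrac12,j)=\sum_{j=1}^nw(j-\tfrac12,1)+\sum_{j=1}^n(u-w)(h-j,j).$$
Here $u(\frac12,j)=(j^{-3}+(j+\frac12)^{-3})/b_2(j)$, $w(i,1)=i^{-3}+(i+1)^{-3}$ and $\beta(h-j,j)(2j-h)=(\Pi_j^{-1}-\Pi_{j-1}^{-1})/h$. This gives (3.11).
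\end{proof}

\begin{remark}
The infinite series corresponding to (3.10) was summed with the WZ method by Guillera and Rogers \cite{GR}.
\end{remark}

\begin{lemma}
For $y\in p\Z_p$ we have $Q(y)\equiv2P(y)+93\zeta_5y^2\pmod{p^3}$.
\end{lemma}

\begin{proof}
Insert (3.4) and (3.5) in Lemma 3.2, and use $\sum_{j=1}^n(j-\frac12)^{-s}=\eta_s(h)-\eta_s(-\frac12)$. For $\sigma=\pm1$ this gives
$$P(\sigma h)-Q(\sigma h)=\kappa_\sigma+\frac\sigma h\sum_{j=1}^n\frac{\Pi_j^{-\sigma}-\Pi_{j-1}^{-\sigma}}{j(j-h)},$$
where $\kappa_{-1}=2\eta_1(h)/h^2$ and $\kappa_1=2\eta_3(h)-2\zeta_3$. By (2.3),
$$\kappa_\sigma\equiv-2\zeta_3-(7+5\sigma)\zeta_5h^2\pmod{p^3}.$$
We have $1/(j(j-h))\equiv j^{-2}+hj^{-3}+h^2j^{-4}\pmod{p^3}$ and
$$\Pi_j^{-\sigma}=\tau_j(\sigma h)\prod_{i=1}^j\Big(1-\frac{h^2}{i^2}\Big)^{-\sigma}\equiv\tau_j(\sigma h)+\sigma h^2H_j^{(2)}+2h^3H_jH_j^{(2)}\pmod{p^4}.$$
So (3.9), (3.2) and (3.3) yield
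\begin{align*}
\frac\sigma h\sum_{j=1}^n\frac{\Pi_j^{-\sigma}-\Pi_{j-1}^{-\sigma}}{j(j-h)}
&\equiv M_n(\sigma h)+3hH_n^{(4)}+3h^2H_n^{(5)}+2\sigma h^2\big(3H_n(1,4)+H_n(2,3)+2H_n^{(5)}\big)\\
&\equiv M_n(\sigma h)+(282+5\sigma)\zeta_5h^2\pmod{p^3}.
\end{align*}
By (3.7), $M_n(\sigma h)\equiv2\zeta_3-368\zeta_5h^2-P(\sigma h)\pmod{p^3}$. Adding these, we obtain the lemma for $y=\pm h$.

The function $Q(y)-2P(y)-93\zeta_5y^2$ vanishes at $0$ by (1.5). By (2.2) it is congruent to some $\delta_1y+\delta_2y^2$ modulo $p^3$. The cases $y=\pm h$ show that $p^2\mid\delta_1$ and $p\mid\delta_2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
By Lemma 2.3, $b_1(n)=16^n/g_1(h)\equiv g_2(-h)\pmod{p^3}$. By Lemma 2.5(iii) and (2.4), $Z$ is even in $x$ and $Z(x,0)=28\zeta_3+248\zeta_5x^2+\cdots$. So (2.2) and (2.18) give
$$5f_1(\pm h-\tfrac12)\equiv f_2(\pm h-\tfrac12)-62\zeta_5p^2\pmod{p^3}.$$
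Hence (1.1) and (1.2) with $e=1$ and $N=n$ become
\begin{align}
\sum_{k=1}^n\frac1{k^3b_1(k)}&\equiv-\frac25\zeta_3-\frac15\big(Q(h)+62\zeta_5p^2\big)\pmod{p^3},\tag{3.12}\\
\sum_{k=1}^n\frac{b_1(k)}{k^2}&\equiv\frac{2p}5\big(Q(-h)+62\zeta_5p^2\big)\pmod{p^4}.\tag{3.13}
\end{align}
By Lemmas 3.1 and 3.3, modulo $p^3$ we have
\begin{alignat*}{2}
P(h)&\equiv14\zeta_3-2pW_1-p^2W_2+\tfrac{131}2p^2\zeta_5,&\quad Q(h)&\equiv28\zeta_3-4pW_1-2p^2W_2+\tfrac{617}4p^2\zeta_5,\\
P(-h)&\equiv14\zeta_3+2pW_1-p^2W_2-\tfrac{117}2p^2\zeta_5,&\quad Q(-h)&\equiv28\zeta_3+4pW_1-2p^2W_2-\tfrac{375}4p^2\zeta_5,\\
P(p)&\equiv14\zeta_3-4pW_1-4p^2W_2+138p^2\zeta_5,&\quad Q(p)&\equiv28\zeta_3-8pW_1-8p^2W_2+369p^2\zeta_5.
\end{alignat*}
Substitute these in (3.4)--(3.6), (3.12) and (3.13). Then eliminate $\ell$ and $\zeta_3$ by (3.1), and use $\zeta_5\equiv B_{p-5}/5\pmod p$. The result is (1.6)--(1.13).
\end{proof}

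\section{Proof of Theorem 1.3}

\begin{lemma}
As power series in $x$,
\begin{align}
g_1(x)f_1(x-1)&=\tfrac25\big(\zeta_3+13\zeta_5x^2-\zeta_3^2x^3+58\zeta_7x^4\big)+O(x^5),\tag{4.1}\\
g_1(x)V(x,x)&=-4\zeta_3x-2\zeta_5x^3+4\zeta_3^2x^4+13\zeta_7x^5+O(x^6).\tag{4.2}
\end{align}
\end{lemma}

\begin{proof}
In this proof dots denote terms of total degree at least $5$. By (2.7),
$$U(x,y):=\frac{1-1/\gamma(x,y)}{x^2y}=-2\zeta_3-\zeta_5(2x^2+4y^2)-2\zeta_3^2x^2y-\zeta_7(2x^4+10x^2y^2+6y^4)+\cdots.$$
Parts (i) and (ii) of Lemma 2.5 give $V=yU+xX$ and
\begin{equation}
(x-y)(yU+xX)=x^2U+y^2Y\tag{4.3}
\end{equation}
on $(p\Z_p)^2$. Together with (2.3) they also give
$$X(0,y)=-2\zeta_3+6\zeta_5y^2+15\zeta_7y^4+\cdots,\qquad Y(x,0)=2\zeta_3+12\zeta_5x^2+30\zeta_7x^4+\cdots.$$
As $X$ is even in $x$, its remaining monomials of degree at most $4$ are $x^2$, $x^2y$, $x^2y^2$ and $x^4$. Comparing the coefficients of $x^4$, $x^4y$, $x^4y^2$ and $x^6$ in (4.3), we find that
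$$X(x,y)=-2\zeta_3+\zeta_5(6y^2-2x^2)-2\zeta_3^2x^2y+\zeta_7(15y^4+18x^2y^2-2x^4)+\cdots.$$
Now $V(x,x)=x(U+X)(x,x)$, and $f_1(x-1)=(\frac25X-\frac35U)(x,x)$ by (2.20). Multiplying by $g_1(x)=1-2\zeta_3x^3+\cdots$, we get (4.1) and (4.2).
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Let $\Sigma_1$ and $\Sigma_2$ be the sums in (1.15) and (1.16). Take $e=1$ and $N=n$ in (1.3) and (1.4). By (2.10) and (2.17),
$$\Sigma_1=\frac7{10}\zeta_3+\frac18g_1(h)f_1(h-1),\qquad\Sigma_2=-\frac1{10}g_1(-h)V(-h,-h).$$
For $p>5$, (4.1) and (2.2) with $d=3$ give
$$\Sigma_1\equiv\frac34\zeta_3+\frac{13}{80}\zeta_5p^2\equiv-\frac{3H_{p-1}}{4p^2}-\frac{47}{80}\zeta_5p^2\pmod{p^3},$$
where we used (3.1). This is (1.14).

For $p>7$ we may take $d=5$ and $d=6$ in (2.2). Then Lemma 4.1 gives
\begin{align*}
\Sigma_1&\equiv\frac34\zeta_3+\frac{13}{80}\zeta_5p^2-\frac1{160}\zeta_3^2p^3+\frac{29}{160}\zeta_7p^4\pmod{p^5},\\
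\Sigma_2&\equiv-\frac15\zeta_3p-\frac1{40}\zeta_5p^3-\frac1{40}\zeta_3^2p^4+\frac{13}{320}\zeta_7p^5\pmod{p^6}.
\end{align*}
By (2.3),
$$\frac{H_{p-1}}{p^2}\equiv-\zeta_3-\zeta_5p^2-\zeta_7p^4,\qquad H_{p-1}^{(3)}\equiv-6\zeta_5p^2-15\zeta_7p^4\pmod{p^5}.$$
Eliminating $\zeta_3$ and $\zeta_5$, and using $\zeta_7\equiv B_{p-7}/7\pmod p$, we obtain (1.15) and (1.16).
\end{proof}

\begin{thebibliography}{HPT}
\bibitem[Ap]{Ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.
\bibitem[Dw]{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.
\bibitem[Gu]{Gu} J. Guillera, \emph{On $p$-adic expansions of Ramanujan-like series}, arXiv:1910.01961.
\bibitem[GR]{GR} J. Guillera and M. Rogers, \emph{Mahler measure and the WZ algorithm}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2873--2886.
\bibitem[HPT]{HPT} Kh. Hessami Pilehrood, T. Hessami Pilehrood and R. Tauraso, \emph{Congruences concerning Jacobi polynomials and Ap\'ery-like formulae}, Int. J. Number Theory \textbf{8} (2012), 1789--1811; arXiv:1110.5308.
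\bibitem[J]{J} D. Jarossay, \emph{Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.
\bibitem[Ma]{Ma} G.-S. Mao, \emph{Supercongruences involving products of two binomial coefficients modulo $p^4$}, arXiv:2201.06951.
\bibitem[Ro]{Ro} J. Rosen, \emph{The MHS algebra and supercongruences}, arXiv:1608.06864.
\bibitem[S14]{S14} Z.-W. Sun, \emph{$p$-adic congruences motivated by series}, J. Number Theory \textbf{134} (2014), 181--196.
\bibitem[T]{T} R. Tauraso, \emph{More congruences for central binomial coefficients}, J. Number Theory \textbf{130} (2010), 2639--2649.
\bibitem[WH]{WH} C. Wang and D.-W. Hu, \emph{Proof of some supercongruences concerning truncated hypergeometric series}, arXiv:2010.13638.
\bibitem[W1]{W1} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, New York, 1997.
\bibitem[W2]{W2} L. C. Washington, \emph{$p$-adic $L$-functions and sums of powers}, J. Number Theory \textbf{69} (1998), 50--61.
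\end{thebibliography}

\end{document}
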